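\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\kbar}{\overline{k}}
\newcommand{\G}{\mathbf G}
\newcommand{\send}{\ms E\!nd}
\newcommand{\shom}{\ms H\!om}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Index reduction for Brauer classes via simple bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
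Let $X$ be a curve of genus at most $1$ over a field $k$ and let $\beta\in\Br(k)$. Krashen and Lieblich showed that, for $k$ perfect, the index of $\beta_{k(X)}$ is the least degree of an extension $E/k$ such that $X_E$ splits $\beta_E$. We give a short proof which uses only Riemann--Roch, Serre duality and the basic theory of central simple algebras. It works over every field, and so removes the hypothesis that $k$ be perfect. The same method recovers their formula for curves of arbitrary genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $k$ and let $\beta\in\Br(k)$. The index of $\beta$ may drop when scalars are extended to $k(X)$, and an index reduction formula expresses the new index in terms of data over $k$ and its finite extensions. Such formulas were found by Schofield and Van den Bergh for Brauer--Severi varieties \cite{SV}, and by Merkurjev, Panin and Wadsworth for twisted flag varieties \cite{MPW}. For a curve of genus at most $1$ over a perfect field, Krashen and Lieblich \cite[Corollary 2.2.3]{KL} proved that
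\[
\ind(\beta_{k(X)})=\min\{[E:k]\mid \beta_{X_E}\text{ is split}\}.
\]
Over an imperfect field they obtained the version with $\gcd$ in place of $\min$, provided that the characteristic does not divide $\ind(\beta)$ \cite[Corollary 2.2.5]{KL}. In this note we prove the displayed formula for all fields and all classes (Theorem \ref{T:main}).

It may help to compare the two arguments. The proof in \cite{KL} starts with a twisted vector bundle of minimal rank and shows, by Galois descent of a socle, that it is geometrically polystable. Its summands define a closed point of a moduli space of stable twisted sheaves, and its rank is computed from the Brauer obstruction at that point. An Euler characteristic argument shows that the slope is an integer. Atiyah's classification \cite{At} then forces the summands to be invertible, and the resulting formula on the Picard scheme is translated into a statement about splitting fields.

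We keep the bundle of minimal rank, viewed as a module over a division algebra, and we keep the Euler characteristic argument, which goes back to \cite{SV}. The other steps are replaced by one observation: a non-scalar endomorphism of the bundle generates a field $E$, and extending scalars to $E$ divides the index by exactly $[E:k]$. We may therefore enlarge $k$ until the bundle is simple. In genus at most $1$, a simple bundle of integral slope has rank $1$, and this takes only a few lines to prove. Stability, moduli spaces, gerbes, Galois descent and the classification of bundles play no part.

Two ingredients have earlier sources which should be named. The division algebra of endomorphisms of a minimal bundle is studied in \cite[Proposition 1.3.4]{KL}, where it serves to identify the residue field and the obstruction of a moduli point. The statement about simple bundles (Lemma \ref{L:simple}) is a well-known consequence of \cite{At}. Our direct proof of it uses the determinant of an evaluation map, a device applied to semistable bundles by Friedman, Morgan and Witten \cite[Theorem 1.2]{FMW}.

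The proof of the theorem occupies Sections \ref{S:minimal}, \ref{S:simple} and \ref{S:formula}. Section \ref{S:higher}, on which it does not depend, derives the formula of \cite[Proposition 2.2.2]{KL} for curves of any genus. We do not revisit the divisibility theorem of Schofield and Van den Bergh recorded in that proposition, or the results of \cite{KL} in higher dimension.

Throughout, a \emph{curve} is smooth, proper and geometrically connected. For a curve $X/k$ and a finite extension $E/k$, the ring $E\otimes_k k(X)$ is thus a field, namely the function field $E(X)$ of $X_E$. Since $\Br(X_E)\to\Br(E(X))$ is injective \cite[Corollary IV.2.6]{Mi}, the class $\beta_{X_E}$ is split if and only if $\beta_{E(X)}=0$. We use the following standard facts about a central simple algebra $B$ of degree $n$ and index $r$ over a field $K$ \cite[Chapters 12 and 13]{Pi}.
\begin{enumerate}
\item[(a)] We have $r\mid n$. A simple left $B$-module has dimension $nr$ over $K$, and its endomorphism ring is a central division $K$-algebra of degree $r$ with Brauer class $-[B]$. Opposite classes have the same index.
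\item[(b)] If $L/K$ is a finite extension, then $r$ divides $[L:K]\ind(B_L)$.
\item[(c)] If $B$ is a division algebra and $L$ is a field with $K\subset L\subset B$, then $r=[L:K]\ind(B_L)$.
\end{enumerate}
Fact (c) is the double centralizer theorem: the centralizer of $L$ is a central division $L$-algebra of degree $r/[L:K]$ which is Brauer equivalent to $B_L$. No separability is required in (b) or (c).

\subsection{Minimal bundles}\label{S:minimal}

Let $X$ be a curve of any genus over a field $k$, with function field $K$. Let $A$ be the central division $k$-algebra representing $\beta\in\Br(k)$. Write $n=\deg A$ and $r=\ind(\beta_K)$.

\begin{defn}
A \emph{minimal bundle} for $\beta$ is a vector bundle $M$ on $X$, together with a $k$-algebra map $A\to\End(M)$, such that the generic fiber $M_K$ is a simple $A_K$-module.
\end{defn}

Minimal bundles exist. Choose a minimal left ideal $S\subset A_K$, and let $M\subset A\otimes_k\ms O_X$ be the subsheaf of sections whose generic value lies in $S$. It is preserved by $A$ and has generic fiber $S$. It is coherent and torsion free, hence locally free.

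Fix an algebraic closure $\kbar$ and an isomorphism $A_{\kbar}\cong\Mat_n(\kbar)$, with matrix units $e_{ij}$. Given a minimal bundle $M$, we call the vector bundle $V=e_{11}M_{\kbar}$ on $X_{\kbar}$ its \emph{reduced bundle}. The matrix units identify $M_{\kbar}$ with $V^{\oplus n}$, and the endomorphisms of $V^{\oplus n}$ commuting with $\Mat_n(\kbar)$ are those of $V$ acting diagonally. Together with flat base change, this gives
\begin{equation}\label{E:morita}
\rk M=n\rk V,\qquad \chi(M)=n\chi(V),\qquad \End_A(M)\otimes_k\kbar\cong\End(V).
\end{equation}
Recall that $V$ is \emph{simple} if $\End(V)=\kbar$.

\begin{lem}\label{L:chi}
The bundle $V$ has rank $r$, and $r$ divides $\chi(V)$.
\end{lem}
\begin{proof}
By (a), $M$ has rank $nr$, so $V$ has rank $r$. The groups $H^0(X,M)$ and $H^1(X,M)$ are vector spaces over the division algebra $A$, so their dimensions over $k$ are multiples of $n^2$. By \eqref{E:morita}, $n$ divides $\chi(V)$. Finally, $r$ divides $n$.
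\end{proof}

\begin{lem}\label{L:extend}
If $V$ is not simple, then there is a finite extension $E/k$ with $[E:k]>1$ and
\[
r=[E:k]\ind(\beta_{E(X)}).
\]
\end{lem}
\begin{proof}
By (a), $\Delta=\End_{A_K}(M_K)$ is a central division $K$-algebra of degree $r$ and class $-\beta_K$. Since $M$ is torsion free, the finite-dimensional $k$-algebra $\End_A(M)$ embeds in $\Delta$. By \eqref{E:morita} it contains an element $\varphi\notin k$. Then $E=k[\varphi]$ is a finite-dimensional commutative domain, so it is a field, and $[E:k]>1$.

The $K$-algebra map $E\otimes_kK\to\Delta$ is injective because its source is a field. Thus $E(X)$ is a subfield of $\Delta$ of degree $[E:k]$ over $K$, and (c) gives the equality.
\end{proof}

\subsection{Simple bundles in genus at most $1$}\label{S:simple}

On a curve $C$ of genus $g$, the Riemann--Roch formula for a vector bundle $V$ reads $\chi(V)=\deg V+(1-g)\rk V$. If $g=1$, the canonical bundle is trivial, and Serre duality says that $H^1(C,V)$ is dual to $\Hom(V,\ms O_C)$.

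\begin{lem}\label{L:simple}
Let $C$ be a curve of genus $g\leq1$ over an algebraically closed field, and let $V$ be a simple vector bundle of rank $r$ on $C$. If $r$ divides $\chi(V)$, then $r=1$.
\end{lem}
\begin{proof}
If $g=0$, then $1=h^0(\send V)\geq\chi(\send V)=r^2$.

Suppose that $g=1$. After tensoring with a line bundle, we may assume that $\chi(V)=\deg V=r$. Then $V$ has $r$ linearly independent global sections $s_1,\dots,s_r$. The line bundle $\det V$ has positive degree, so its section $s_1\wedge\dots\wedge s_r$ vanishes at some closed point $x$. (It may vanish identically.) Hence a nontrivial linear combination of the $s_i$ vanishes at $x$, and we obtain a nonzero map $s:\ms O_C\to V(-x)$.

Since $\chi(V(-x))=0$, it follows that $H^1(C,V(-x))\neq0$. Serre duality now gives a nonzero map $t:V(-x)\to\ms O_C$. The composite $s\circ t$ is an endomorphism of $V(-x)$ whose rank at the generic point is exactly $1$. As $V(-x)$ is simple, this endomorphism is a scalar, and so $r=1$.
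\end{proof}

\section{Index reduction via simple bundles}

\subsection{The formula in genus at most $1$}\label{S:formula}

In this section $k$ is an arbitrary field, $X$ is a curve over $k$, and $\beta\in\Br(k)$. The first statement holds in every genus.

\begin{prop}\label{P:reduce}
There is a finite extension $E/k$ such that
\begin{equation}\label{E:exact}
\ind(\beta_{k(X)})=[E:k]\ind(\beta_{E(X)})
\end{equation}
and such that the reduced bundle of every minimal bundle for $\beta_E$ on $X_E$ is simple.
\end{prop}
\begin{proof}
The extensions satisfying \eqref{E:exact} have bounded degree, and $k$ is one of them. Choose one, $E$, of largest degree. If some reduced bundle for $\beta_E$ were not simple, Lemma \ref{L:extend} applied to $X_E$ would give a proper finite extension $E'/E$ with $\ind(\beta_{E(X)})=[E':E]\ind(\beta_{E'(X)})$. Then $E'$ would satisfy \eqref{E:exact}, contrary to the choice of $E$.
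\end{proof}

\begin{thm}\label{T:main}
If $X$ has genus at most $1$, then
\[
\ind(\beta_{k(X)})=\min\{[E:k]\mid \beta_{X_E}\text{ is split}\},
\]
where $E$ runs over the finite extensions of $k$. The minimum divides every other element of this set.
\end{thm}
\begin{proof}
If $\beta_{X_E}$ is split, then $\ind(\beta_{k(X)})$ divides $[E(X):k(X)]=[E:k]$ by (b).

Now take $E$ as in Proposition \ref{P:reduce}, and let $V$ be the reduced bundle of a minimal bundle for $\beta_E$. It is simple. By Lemma \ref{L:chi}, its rank is $\ind(\beta_{E(X)})$ and divides $\chi(V)$. By Lemma \ref{L:simple}, this rank is $1$. Thus $\beta_{X_E}$ is split, and \eqref{E:exact} says that $[E:k]=\ind(\beta_{k(X)})$.
\end{proof}

\begin{remark}
Perfectness is not needed because nothing is descended from $\kbar$ to $k$. We pass to $\kbar$ only to show that $\dim_k\End_A(M)>1$, and it does not matter whether the field $k[\varphi]$ is separable over $k$.
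\end{remark}

\subsection{Curves of higher genus}\label{S:higher}

Let $X$ now have any genus $g$, and assume, as in \cite[\S2.2]{KL}, that $k$ is perfect. The general formula is stated in terms of stable bundles, so we first relate these to simple ones. The argument is the socle argument of \cite[\S1.2]{KL}.

\begin{lem}\label{L:stable}
If the reduced bundle $V$ of a minimal bundle $M$ is simple, then it is stable.
\end{lem}
\begin{proof}
Let $\mu$ be the largest slope of a nonzero subsheaf of $M_{\kbar}$, and let $F\subset M_{\kbar}$ be the sum of all stable subsheaves of slope $\mu$. This is the socle of the maximal destabilizing subsheaf, so it is a nonzero direct sum of stable bundles of slope $\mu$ \cite[\S\S1.3, 1.5]{HL}. It is preserved by $\Gal(\kbar/k)$ and by $A^\times=A\setminus\{0\}$. It therefore descends to a nonzero $A$-submodule $M'\subset M$.

Since $M$ is minimal, $M'$ has the same rank as $M$. Its slope $\mu$ is at least that of $M$, so $M'=M$. Thus $V^{\oplus n}$ is a direct sum of stable bundles. As $V$ is indecomposable, the Krull--Schmidt theorem shows that it is isomorphic to one of them.
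\end{proof}

The stack $\ms N(s,d)$ of geometrically stable bundles of rank $s$ and degree $d$ on $X$ is a $\G_m$-gerbe over its coarse moduli scheme $N(s,d)$, which is of finite type over $k$ (see \cite[Chapter 4]{HL} and \cite[\S2.3]{Li}). Let $\alpha$ be the class of this gerbe. Signs are normalized so that the gerbe of splittings of an Azumaya algebra $B$ has class $[B]$. Following \cite{KL}, put
\[
\iota_\beta(s,d)=\min_p\,[\kappa(p):k]\ind\bigl(\alpha(p)+\beta_{\kappa(p)}\bigr),
\]
where $p$ runs over the closed points of $N(s,d)$, and the minimum of the empty set is $\infty$. Let $n=\ind(\beta)$, and let $D$ be the greatest common divisor of the degrees of the closed points of $X$.

\begin{prop}[Krashen--Lieblich]
We have
\[
\ind(\beta_{k(X)})=\min_{s\mid n,\ 0\leq d<D}s\,\iota_\beta(s,sd).
\]
\end{prop}
\begin{proof}
Let $p$ be a closed point of $N(s,sd)$, with residue field $\kappa$. Restrict the universal bundle to the product of $X$ with the gerbe over $p$. Its sheaf of endomorphisms descends to an Azumaya algebra of degree $s$ on $X_\kappa$ whose class is the pullback of $\alpha(p)$. Hence $\ind(\alpha(p)_{\kappa(X)})\leq s$. By (b) and the submultiplicativity of the index,
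\[
\ind(\beta_{k(X)})\leq[\kappa:k]\ind(\beta_{\kappa(X)})\leq s\,[\kappa:k]\ind(\alpha(p)+\beta_\kappa).
\]
This gives one inequality.

For the other, take $E$ as in Proposition \ref{P:reduce}. Let $B$ be the division algebra representing $\beta_E$, let $M$ be a minimal bundle for $\beta_E$, and let $V$ be its reduced bundle. The rank $s=\ind(\beta_{E(X)})$ of $V$ divides $n$, and $V$ is stable by Lemma \ref{L:stable}. By Lemma \ref{L:chi} and Riemann--Roch, $\deg V=sd$ for an integer $d$. After tensoring $M$ with a power of a line bundle of degree $D$ on $X$, we may assume that $0\leq d<D$.

A splitting of $B$ over an $E$-scheme $T$ is a vector bundle $W$ on $T$ with an isomorphism $B_T\cong\send W$. It determines a bundle $\shom_B(W_{X\times T},M_T)$ on $X\times_kT$, whose geometric fibers over $T$ are base changes of $V$. This defines a morphism from the gerbe of splittings of $B$ to $\ms N(s,sd)$, which acts on scalar automorphisms by $\lambda\mapsto\lambda^{-1}$. The induced point $q:\Spec E\to N(s,sd)$ therefore satisfies $q^*\alpha=-\beta_E$.

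Let $p$ be the image of $q$. Then $E$ splits $\alpha(p)+\beta_{\kappa(p)}$, so the index of this class is at most $[E:\kappa(p)]$. Using \eqref{E:exact}, we conclude that
\[
s\,\iota_\beta(s,sd)\leq s\,[E:k]=\ind(\beta_{k(X)}).\qedhere
\]
\end{proof}

\end{document}
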